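# Thermal superfluid depletion of disordered Bose gases to all orders in the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superflow that crosses a disordered condensate is deflected, and it deforms the density profile on its way. Both effects shift the excitation energies. They enter the thermal normal density at the same order as Landau's Doppler shift, but are absent from the existing theory for correlated potentials. We derive the complete leading-order result for a weakly interacting Bose gas in an arbitrary potential. For bounded potentials we prove that its disorder expansion converges, with a radius independent of temperature, system size and spatial correlations. Within this radius, neither long-range correlations nor localization of the excitations can produce a depletion larger than $O(T^{d+1})$. The second-order term is obtained in closed form. For smooth three-dimensional disorder, it corrects Landau's phonon law by $7V^2/\mu^2$, in place of the reported $15V^2/\mu^2$, and by $9V^2/4\mu^2$ at the lowest temperatures. For short-range disorder the correction is negative.

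## I. Introduction

Heat and spatial inhomogeneity both reduce the superfluid density of a Bose gas, a quantity that is now measured in ultracold gases with tailored potentials [1]. In a uniform fluid, the normal density is given by Landau's formula [2],

$$
\rho_{\rm L}=-\int\frac{d^dp}{(2\pi)^d}\,p_z^2\,\nu'(\varepsilon_p),\qquad \nu(\varepsilon)=\frac1{e^{\varepsilon/T}-1},\tag{1}
$$

in units $\hbar=k_{\rm B}=1$. An external potential adds a normal component already at $T=0$ [3–5]. Our subject is the thermal depletion in such a potential, $\Delta\rho_{\rm n}=\rho_{\rm n}(T)-\rho_{\rm n}(0)$, at fixed mean density.

White-noise disorder in three dimensions was treated at finite temperature in Refs. [6,7]. Two recent works come closest to ours.

Müller [8] calculated the $O(V^2)$ correction to Eq. (1) for arbitrary correlations, by evaluating the transverse current correlator with a quadratic Bogoliubov Hamiltonian. He left open whether higher-order diagrams, notably those responsible for Anderson localization, become important.

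Berger, Prokof'ev and Svistunov [9] derived the asymptotic law $\Delta\rho_{\rm n}\propto T^{d+1}$ from a translation-invariant hydrodynamic action, whose ground-state parameters must be supplied separately. That theory applies when thermal phonons are longer than every scale of the medium. They named long-range correlated disorder as one possible cause of the $T$ and $T^2$ laws reported for helium in porous media.

In this article we go beyond these results in three respects. We extend Eq. (1) to all orders in the potential and to any ratio of thermal wavelength, healing length and correlation length. We prove that the disorder expansion converges uniformly for weak bounded potentials, which settles both questions above in that regime. Finally, we obtain the complete $O(V^2)$ kernel, of which the result of Ref. [8] is one of three parts of equal order.

Section II fixes the framework. Section III treats arbitrary potentials, and Sec. IV evaluates the second order. The longer derivations are in the appendices.

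## II. Setting

Consider bosons of mass $m$ and mean density $\bar n$, with contact repulsion $g$, in a periodic box of side $L$ in $d\le3$ dimensions. The potential $V(\mathbf r)=\sum_{\mathbf q}V_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$ has zero mean and variance $V^2$. We write $\mu=g\bar n$, $c=\sqrt{\mu/m}$, $\xi=1/\sqrt{2m\mu}$, and

$$
\varepsilon^0_p=\frac{p^2}{2m},\quad \varepsilon_p=\sqrt{\varepsilon_p^0(\varepsilon_p^0+2\mu)},\quad a_p=\sqrt{\frac{\varepsilon_p^0}{\varepsilon_p}},\quad \widetilde V_{\mathbf q}=\frac{V_{\mathbf q}}{\varepsilon^0_q+2\mu}.
$$

Let $F(U)$ be the free energy of $\hat H+U\hat P_z$ at fixed particle number and zero phase winding, where $\hat{\mathbf P}$ is the total momentum. The normal density is

$$
\rho_{\rm n}=-L^{-d}\,\partial_U^2F\big|_{U=0}.\tag{2}
$$

This is the standard phase-twist definition, equivalent to the transverse current response [10]. For $d=1,2$ it refers to the quasi-condensate regime without phase slips.

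We expand in the gas parameter $1/\bar n\xi^d$ at fixed $T/\mu$ and $V/\mu$. The leading term of $F$ is the Gross–Pitaevskii (GP) energy

$$
E=\int d^dr\left[\frac{(\nabla\sqrt n)^2}{2m}+Vn+\frac m2n(\mathbf u^2-U^2)+\frac g2n^2\right],\tag{3}
$$

with $\mathbf u=U\mathbf e_z+\nabla\theta/m$ and periodic $\theta$. Fluctuations around its stationary point $(n,\mathbf u)$ are governed by

$$
\hat H_2=\int d^dr\left[\frac n{2m}(\nabla\delta\hat\varphi)^2+\frac n{2m}\Big(\nabla\frac{\delta\hat n}{2n}\Big)^2+\frac g2\delta\hat n^2+\delta\hat n\,\mathbf u\cdot\nabla\delta\hat\varphi\right],\tag{4}
$$

with symmetric ordering. If $\varepsilon_j(U)$ are its excitation ("bogolon") energies, the temperature-dependent part of $F$ is

$$
F_T(U)=T\sum_j\ln\big[1-e^{-\varepsilon_j(U)/T}\big].\tag{5}
$$

Because $E$ is stationary, the displacement of the saddle point by fluctuations affects $F$ only at the next order. Equations (2) and (5) therefore give all of $\Delta\rho_{\rm n}$ to leading order, and no ultraviolet regularization is needed. All results below refer to this order. Twisted Bogoliubov free energies have been used similarly for clean lattices [11].

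The background in Eq. (4) must be taken at finite $U$. To see why, note that the current has a one-bogolon part of order $\sqrt{\bar n}$ and a two-bogolon part of order one. The cubic vertex is of order $1/\sqrt{\bar n}$, so a diagram joining the two parts through it is as large as Landau's bubble. Such diagrams drop out of the transverse response of a clean gas, where the one-bogolon current is longitudinal. In a potential they survive, and a calculation with $\hat H_2$ at $U=0$ misses them.

## III. Arbitrary potentials

### A. Normal density: Landau's formula extended

Let $n(\mathbf r)$ now denote the GP density at rest, and define

$$
A=-\frac1{2mn}\nabla\cdot n\nabla,\qquad B=A+2gn.
$$

The flowing solution has velocity $U\mathbf s+O(U^3)$ and density $n(1+U^2h)+O(U^4)$. Varying Eq. (3) with respect to phase and density gives

$$
\nabla\cdot(n\mathbf s)=0,\qquad Bh=m(1-\mathbf s^2)+\text{const}.\tag{6}
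$$

Here $\mathbf s-\mathbf e_z$ is the gradient of a periodic function, and the constant is fixed by $\int nh=0$. The first equation is the backflow problem of Leggett and Saslow [3]. The second is the response to the Bernoulli pressure.

The modes at rest can be chosen real, with

$$
A\varphi_j=\varepsilon_j\eta_j,\qquad B\eta_j=\varepsilon_j\varphi_j,\qquad \int n\eta_j\varphi_k=\delta_{jk}.
$$

The fields are $\delta\hat n=n\sum_j\eta_j(\hat\gamma_j+\hat\gamma_j^\dagger)$ and $\delta\hat\varphi=\sum_j\varphi_j(\hat\gamma_j-\hat\gamma_j^\dagger)/2i$. To second order, a perturbation $\sum W_{jk}\hat\gamma_j^\dagger\hat\gamma_k+\frac12\sum(Y_{jk}\hat\gamma_j\hat\gamma_k+\text{h.c.})$ changes $F_T$ by

$$
\delta F_T=\sum_j\nu(\varepsilon_j)W_{jj}+\frac12\sum_{jk}\big[|W_{jk}|^2N_--|Y_{jk}|^2N_+\big],\qquad N_\pm=\frac{\nu(\varepsilon_j)\pm\nu(\varepsilon_k)}{\varepsilon_j\pm\varepsilon_k},\tag{7}
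$$

with $N_-=\nu'$ at equal energies.

The last term of Eq. (4) gives $W_{jk}=U(J_{jk}-J_{kj})/2i$ and $Y_{jk}=U(J_{jk}+J_{kj})/2i$, where

$$
J_{jk}=\int d^dr\,n\,\eta_j\,\mathbf s\cdot\nabla\varphi_k .
$$

The density change is needed only to first order. Each $\varepsilon_j$ is a stationary value of $\int n(\varphi A\varphi+\eta B\eta)\big/\big(2\int n\eta\varphi\big)$. Varying $n$ in this quotient shifts $\varepsilon_j$ by $U^2\Sigma_j/2$, with

$$
\Sigma_j=\int d^dr\,nh\left[\frac{(\nabla\varphi_j)^2+(\nabla\eta_j)^2}{2m}+4gn\eta_j^2-2\varepsilon_j\eta_j\varphi_j\right].
$$

Inserting both contributions into Eq. (2), we find

$$
\boxed{\;L^d\Delta\rho_{\rm n}=\frac14\sum_{jk}\Big[(J_{jk}+J_{kj})^2N_+-(J_{jk}-J_{kj})^2N_-\Big]-\sum_j\nu(\varepsilon_j)\Sigma_j\;}\tag{8}
$$

No expansion in $V$ has been made. For $V=0$ one has $\mathbf s=\mathbf e_z$ and $h=0$. Then $J$ couples each pair of cosine and sine modes with elements $\pm p_z$, and Eq. (8) reduces to Eq. (1).

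### B. Disorder expansion: uniform convergence

Let $\Delta\rho_{\rm n}^{(k)}$ be the term of order $V^k$ in Eq. (8), and let $V_{\max}=\sup|V(\mathbf r)|$. Appendix B proves the following statement.

*There are constants $\delta_d,C_d>0$, depending only on $d\le3$, such that for every bounded potential, every $L\ge\xi$ and every $T$,*

$$
\boxed{\;\big|\Delta\rho^{(k)}_{\rm n}\big|\le C_d\left(\frac{V_{\max}}{\delta_d\,\mu}\right)^{k}\frac{T^{d+1}}{c^{d+2}}\;}\tag{9}
$$

*For $V_{\max}<\delta_d\mu$, the series converges to Eq. (8).*

The first-order term vanishes by translation invariance. For $T\le\mu$ and $L\to\infty$, $\rho_{\rm L}$ is comparable to $T^{d+1}/c^{d+2}$. Hence

$$
\Delta\rho_{\rm n}=\rho_{\rm L}+\Delta\rho_{\rm n}^{(2)}+\rho_{\rm L}\,O(V_{\max}^3/\mu^3),\tag{10}
$$

with an error that is uniform as $T\to0$.

The bound holds for each realization and assumes nothing about its statistics. Below the threshold, no correlations of any range can therefore produce a $T$ or $T^2$ law in three dimensions. Nor can the sum of all impurity diagrams, including the maximally crossed ones, develop a singularity. This remains true in $d=1$, where arbitrarily weak disorder localizes the bogolons [12].

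## IV. Weak potentials

### A. Order $V^2$: the complete kernel

Set $\omega=Uq_z$. Linearizing the stationarity conditions of Eq. (3) in $V$ gives

$$
\mathbf q\cdot\mathbf u_{\mathbf q}=-\omega\frac{n_{\mathbf q}}{\bar n},\qquad (\varepsilon_q^0+2\mu)\frac{n_{\mathbf q}}{2\bar n}=-V_{\mathbf q}-mU u_{z\mathbf q}.
$$

Since $\mathbf u_{\mathbf q}$ is parallel to $\mathbf q$, the solution is

$$
n_{\mathbf q}=-2\bar n\widetilde V_{\mathbf q}(U),\qquad \mathbf u_{\mathbf q}=\frac{2\omega\mathbf q}{q^2}\widetilde V_{\mathbf q}(U),\qquad \widetilde V_{\mathbf q}(U)=\frac{\widetilde V_{\mathbf q}}{1-\omega^2/\varepsilon_q^2}.\tag{11}
$$

Let $\mathbf p'=\mathbf p+\mathbf q$, and abbreviate $\varepsilon=\varepsilon_p$, $\varepsilon'=\varepsilon_{p'}$, $a=a_p$, $a'=a_{p'}$. Inserting Eq. (11) into Eq. (4) produces three couplings (Appendix A):

- scattering $\mathbf p\to\mathbf p'$, with amplitude $(w+U\dot w)\widetilde V_{\mathbf q}(U)$;
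- annihilation of the pair $(\mathbf p,-\mathbf p')$, with amplitude $(y+U\dot y)\widetilde V_{\mathbf q}(U)$;
- a diagonal shift $w_2|\widetilde V_{\mathbf q}(U)|^2$.

With upper signs for $w$ and $\dot w$, the envelopes are

$$
\begin{aligned}
w,\,y&=\frac1{2m}\Big[aa'(\mathbf p\cdot\mathbf p'+q^2)\mp\frac{\mathbf p\cdot\mathbf p'}{aa'}\Big],\qquad w_2=\frac{a^2(p^2+q^2)}m,\\
\dot w,\,\dot y&=\frac{q_z}{q^2}\Big[\frac{a'}a\,\mathbf q\cdot\mathbf p\pm\frac a{a'}\,\mathbf q\cdot\mathbf p'\Big].
\end{aligned}\tag{12}
$$

The first line is known from Gaul and Müller [13]. The second describes scattering by the backflow.

We now apply Eq. (7) with the Doppler-shifted energies $\varepsilon_p+Up_z$ as the unperturbed spectrum. Writing $\int_{\mathbf p}=\int d^dp/(2\pi)^d$,

$$
\begin{aligned}
\frac{F_T^{(2)}}{L^d}=\sum_{\mathbf q}|\widetilde V_{\mathbf q}(U)|^2\int_{\mathbf p}\Big[&w_2\,\nu(\varepsilon+Up_z)+\tfrac12(w+U\dot w)^2N_-(\varepsilon+Up_z,\varepsilon'+Up_z')\\
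&-\tfrac12(y+U\dot y)^2N_+(\varepsilon+Up_z,\varepsilon'-Up_z')\Big].
\end{aligned}\tag{13}
$$

Two derivatives with respect to $U$ yield

$$
\Delta\rho_{\rm n}^{(2)}=\sum_{\mathbf q}|\widetilde V_{\mathbf q}|^2K(\mathbf q),\qquad K=\int_{\mathbf p}\big(\Pi_{\rm D}+\Pi_{\rm B}+\Pi_{\rm P}\big),\tag{14}
$$

where, with $D_\pm=p_z\partial_\varepsilon\pm p_z'\partial_{\varepsilon'}$,

$$
\boxed{\begin{aligned}
\Pi_{\rm D}&=\tfrac12y^2D_-^2N_+-\tfrac12w^2D_+^2N_--w_2\,p_z^2\,\nu''(\varepsilon),\\
\Pi_{\rm B}&=(2y\dot y\,D_-+\dot y^2)N_+-(2w\dot w\,D_++\dot w^2)N_-,\\
\Pi_{\rm P}&=-\frac{4q_z^2}{\varepsilon_q^2}\Big[w_2\,\nu(\varepsilon)+\tfrac12w^2N_--\tfrac12y^2N_+\Big].
\end{aligned}}\tag{15}
$$

For a random potential, $|\widetilde V_{\mathbf q}|^2$ is replaced by its ensemble average.

The Doppler term $\Pi_{\rm D}$ is exactly the thermal part of the kernel in Eq. (35) of Ref. [8]. The backflow term $\Pi_{\rm B}$ and the pressure term $\Pi_{\rm P}$ are new. We next evaluate two limits, each of which can be checked independently.

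### B. Smooth potentials: local thermodynamics recovered

Let the correlation length $\sigma$ exceed both $\xi$ and the thermal wavelength, so that $q\to0$ at fixed $T$. We use $\varepsilon_\mu\equiv\partial_\mu\varepsilon=\varepsilon^0_p/\varepsilon$, $\varepsilon_{\mu\mu}=-(\varepsilon_p^0)^2/\varepsilon^3$ and $\gamma=q_z/q$. Then

$$
w\to-2\mu\varepsilon_\mu,\qquad w_2-\frac{y^2}{2\varepsilon}\to2\mu^2\varepsilon_{\mu\mu},\qquad \dot w\to2\gamma\,\hat{\mathbf q}\cdot\mathbf p,\qquad\dot y\to0.
$$

Moreover, $D_+^kN_-\to p_z^k\nu^{(k+1)}$, $N_+\to\nu/\varepsilon$ and $D_-^2N_+\to p_z^2\nu''/\varepsilon$.

Each part of the kernel becomes a derivative of a clean-gas quantity. With $f_T=T\int_{\mathbf p}\ln(1-e^{-\varepsilon_p/T})$,

$$
\int_{\mathbf p}\Pi_{\rm D}=2\mu^2\partial_\mu^2\rho_{\rm L},\qquad\int_{\mathbf p}\Pi_{\rm B}=4\gamma^2(1-2\mu\partial_\mu)\rho_{\rm L},\qquad\int_{\mathbf p}\Pi_{\rm P}=-8\gamma^2m\mu\,\partial_\mu^2f_T.
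$$

For isotropic disorder, $\gamma^2$ averages to $1/d$, and

$$
\Delta\rho_{\rm n}^{(2)}=\frac{V^2}{\mu^2}\left[\frac{\mu^2}2\partial_\mu^2\rho_{\rm L}+\frac1d\Big(\rho_{\rm L}-2\mu\,\partial_\mu\rho_{\rm L}-2m\mu\,\partial_\mu^2f_T\Big)\right].\tag{16}
$$

Thermodynamics confirms this result. A smooth potential modulates the density by $\delta n=-V(\mathbf r)/(g+\partial_n^2f_T)$. The local superfluid density is $R=mn-\rho_{\rm L}(n)$. As for a weakly inhomogeneous conductor, the macroscopic value is $\overline R-\overline{\delta R^2}/(d\overline R)$. The disorder-induced normal density is thus

$$
\overline{\delta n^2}\left[\frac12\partial_n^2\rho_{\rm L}+\frac{(m-\partial_n\rho_{\rm L})^2}{d\,(m\bar n-\rho_{\rm L})}\right].
$$

Its part linear in $\rho_{\rm L}$ and $f_T$ is Eq. (16), at every temperature. The kernel $\Pi_{\rm D}$ alone fails this test.

In the phonon regime $c/\sigma\ll T\ll\mu$, one has $\rho_{\rm L}\propto\mu^{-(d+2)/2}$ and $f_T=-c^2\rho_{\rm L}/(d+1)$. Equation (16) becomes

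$$
\frac{\Delta\rho_{\rm n}^{(2)}}{\rho_{\rm L}}=\frac{V^2}{\mu^2}\left[\frac{(d+2)(d+4)}8+\frac{d+3}d+\frac{d+2}{2(d+1)}\right].\tag{17}
$$

The three terms come from $\Pi_{\rm D}$, $\Pi_{\rm B}$ and $\Pi_{\rm P}$, respectively.

Reference [8] reports $(d+2)(d+3)/2$ for the bracket, which differs even from the first term. In its Eq. (37), the nonvanishing term $y^2D_-^2N_+$ is omitted and the $w^2$ term carries an extra factor of four.

### C. Low temperature: a change of sign

Now let $T\to0$ at fixed $\mathbf q$. Appendix C shows that, with $t=2/(2+q^2\xi^2)$,

$$
\frac{K(\mathbf q)}{\rho_{\rm L}}\to2(d+2)t-2(d+1)+4\gamma^2\left[\frac{2(d+5)t+3d\,t^2}{d+1}-1\right].\tag{18}
$$

For isotropic disorder, this agrees with the hydrodynamic formula of Ref. [9] once its parameters are computed from Eq. (3); see the same appendix.

The limit may be taken under the sum in Eq. (14). Indeed, Eq. (9) applied to a single cosine potential bounds $|K(\mathbf q)|/[(\varepsilon_q^0+2\mu)^2\rho_{\rm L}]$ uniformly in $\mathbf q$ and $T\le\mu$. Dominated convergence then covers every power spectrum of finite variance, including those that diverge at small $q$.

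The isotropic average of Eq. (18) is

$$
\frac K{\rho_{\rm L}}\to\begin{cases}6t^2+30t-8,&d=1,\\[2pt] 4t^2+\frac{52}3t-8,&d=2,\\[2pt] 3t^2+\frac{46}3t-\frac{28}3,&d=3.\end{cases}\tag{19}
$$

Smooth potentials correspond to $t\to1$. They show two distinct $T^{d+1}$ regimes, separated by $T\sim c/\sigma$. The values of $\Delta\rho^{(2)}_{\rm n}/\rho_{\rm L}$, in units of $V^2/\mu^2$, are:

| $d$ | $T\ll c/\sigma$ | $c/\sigma\ll T\ll\mu$ | Ref. [8], $c/\sigma\ll T\ll\mu$ |
|---|---|---|---|
| 1 | $7$ | $53/8$ | $6$ |
| 2 | $10/3$ | $37/6$ | $10$ |
| 3 | $9/4$ | $7$ | $15$ |

Expression (19) turns negative above $q\xi\approx2.42$, $1.66$ and $1.28$ for $d=1,2,3$. Short-wavelength components of the potential therefore reduce the thermal depletion, largely because they raise the sound velocity.

In three dimensions these components dominate for $\sigma\ll\xi$. With the weight $q^2dq/(2+q^2\xi^2)^2$, the averages of $t$ and $t^2$ are $1/4$ and $1/8$, so Eq. (19) averages to $-41/8$. In terms of the zero-temperature normal fraction $f_{\rm n}(0)=\frac43\sum_{\mathbf q}|\widetilde V_{\mathbf q}|^2$ [4,5], we obtain to second order

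$$
\Delta\rho_{\rm n}=\rho_{\rm L}\Big[1-\frac{123}{32}f_{\rm n}(0)\Big]\qquad(d=3,\ \sigma\ll\xi,\ T\to0).\tag{20}
$$

## V. Summary and outlook

Equation (8) gives the thermal normal density of a weakly interacting Bose gas in an arbitrary potential. Its disorder expansion converges uniformly, Eq. (9), so the second-order kernel (15) comes with a controlled remainder. That kernel connects the hydrodynamic regime to the regime of local thermodynamics and reproduces both.

These results hold at leading order in the gas parameter, and we have not evaluated the zero-point correction to $\rho_{\rm n}(0)$. The convergence proof requires a bounded potential and does not give a numerical value for $\delta_d$. Gaussian and speckle potentials are therefore covered only at second order. Within Bogoliubov theory, an anomalously large low-temperature depletion can arise only from strong disorder or from rare regions of large potential. Whether it does remains open.

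## Appendix A: Scattering amplitudes

Write $n=\bar n(1+2\vartheta)$, $\delta\hat n=\sqrt{2\bar n}\,Q$ and $\delta\hat\varphi=\Theta/\sqrt{2\bar n}$. Equation (4) becomes

$$
\hat H_2=\frac12\int d^dr\left\{\frac{1+2\vartheta}{2m}\Big[(\nabla\Theta)^2+\Big(\nabla\frac Q{1+2\vartheta}\Big)^2\Big]+2\mu Q^2+2Q\,\mathbf u\cdot\nabla\Theta\right\}.
$$

The spatial means of $\vartheta$ and $\mathbf u-U\mathbf e_z$ vanish exactly. Their second-order parts thus have no diagonal matrix elements, and Eq. (11) suffices, with $\vartheta_{\mathbf q}=-\widetilde V_{\mathbf q}(U)$.

After a partial integration, the gradient term in $Q$ expands as $1/2m$ times

$$
(1-2\vartheta+4\vartheta^2)(\nabla Q)^2+2Q^2\nabla^2\vartheta+4Q^2(\nabla\vartheta)^2+4\nabla(Q^2)\cdot\nabla(\vartheta^2).
$$

The last term has no diagonal elements. Inside the braces, the first-order kernels are therefore $\vartheta_{\mathbf q}\,\mathbf p\cdot\mathbf p'/m$ for $\Theta$ and $-\vartheta_{\mathbf q}(\mathbf p\cdot\mathbf p'+q^2)/m$ for $Q$. The diagonal second-order kernel for $Q$ is $2\sum_{\mathbf q}|\vartheta_{\mathbf q}|^2(p^2+q^2)/m$.

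Substituting

$$
Q_{\mathbf p}=\frac{a_p}{\sqrt2}(\hat\gamma_{\mathbf p}+\hat\gamma^\dagger_{-\mathbf p}),\qquad \Theta_{\mathbf p}=\frac{\hat\gamma_{\mathbf p}-\hat\gamma^\dagger_{-\mathbf p}}{i\sqrt2\,a_p}
$$

gives the first line of Eq. (12). The flow term becomes

$$
\frac12\sum_{\mathbf p,\mathbf q}\mathbf u_{\mathbf q}\cdot\mathbf p\,\frac{a'}a\,(\hat\gamma^\dagger_{\mathbf p'}+\hat\gamma_{-\mathbf p'})(\hat\gamma_{\mathbf p}-\hat\gamma^\dagger_{-\mathbf p}).
$$

Its $\mathbf q=0$ part is the Doppler shift. Symmetrizing the rest under $\mathbf p\leftrightarrow-\mathbf p'$ gives the amplitudes $\frac12\mathbf u_{\mathbf q}\cdot(\mathbf p\,a'/a\pm\mathbf p'a/a')$, and hence the second line of Eq. (12).

## Appendix B: Proof of the bound (9)

We continue $\Delta\rho_{\rm n}$ analytically to complex potentials with $V_{\max}\le\delta$, bound it there, and apply Cauchy's estimate. The units are $\mu=2m=1$, with $n$ measured in units of $\bar n$. The symbol $\lesssim$ hides constants that depend only on $d$.

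Two standard facts are used [14].

- **Mikhlin's theorem with transference.** A Fourier multiplier $b(\mathbf p)$ with $p^{|\alpha|}|\partial^\alpha b|\lesssim1$ for $|\alpha|\le d+1$ is bounded on $L^r$ of the torus, $1<r<\infty$, uniformly in $L$.
- **The Marcinkiewicz–Zygmund theorem.** An operator bounded on $L^4$ is also bounded on sequences $(f_i)$ in the norm $\|(\sum_i|f_i|^2)^{1/2}\|_4$.

Perturbing around constant coefficients in $L^r$ is an idea due to Meyers [15].

### 1. Background

Put $\sqrt n=1+\chi$, and call the GP chemical potential $1+\mu_1$. With overbars for spatial means,

$$
(2-\nabla^2)\chi=(\mu_1-V)(1+\chi)-3\chi^2-\chi^3,\qquad 2\overline\chi=-\overline{\chi^2}.
$$

The operator $(2-\nabla^2)^{-1}$ has norm $1/2$ on $L^\infty$. For small $\delta$, independent of $L$, iteration therefore gives a solution $(\chi,\mu_1)$ that is analytic in $V$, with $\sup|n-1|\lesssim\delta$. For real $V$ it is positive and hence is the ground state.

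The first of Eqs. (6) reads

$$
\mathbf s=\mathbf e_z-\nabla(\nabla^2)^{-1}\nabla\cdot[(n-1)\mathbf s].
$$

By Mikhlin's theorem, its Neumann series converges in $L^4$. The second of Eqs. (6) is solvable in $L^2$, because $nB$ is a small form perturbation of $2-\nabla^2$. Both $\mathbf s$ and $h$ are thus analytic in $V$, and

$$
\overline{|\mathbf s|^4}\lesssim1,\qquad\overline{|h|^2}\lesssim1.\tag{B1}
$$

### 2. Contour representation

For real $V$, the equations of motion of Eq. (4) at frequency $z$ are $M(z)(\eta,\varphi)^{\rm t}=0$, where

$$
M(z)=\begin{pmatrix}-\nabla\cdot n\nabla+2n^2&-zn-in\mathbf u\cdot\nabla\\-zn-i\nabla\cdot n\mathbf u&-\nabla\cdot n\nabla\end{pmatrix}
$$

is evaluated on the flowing background. In any plane-wave truncation, $\det M\propto z^2\prod_j(\varepsilon_j^2-z^2)$, with a prefactor independent of $z$.

Choose the nodes $z_0=z$ and $z_l=ilz$ for $l=1,\dots,7$. Fix constants $c_l$ by $c_0=1$ and $\sum_lc_lz_l^k=0$ for $k=0,\dots,6$. The combination $\sum_lc_l\ln\det M(z_l)$ is free of the prefactor. Its terms decay at least as $\varepsilon_j^{-7}$, so the truncation can be removed.

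Let $\Gamma$ be the boundary of the region $|\arg z|\le\pi/8$, $|z|\ge1/L$. For small $\delta$ it encloses all $\varepsilon_j$. The nodes with $l\ge1$ produce no singularities inside it. By the argument principle,

$$
F_T=\oint_\Gamma\frac{dz}{2\pi i}\,T\ln(1-e^{-z/T})\,\partial_z\sum_lc_l\ln\det M(z_l).
$$

We differentiate twice at $U=0$, denoting $U$-derivatives by dots, and integrate by parts:

$$
L^d\Delta\rho_{\rm n}=\oint_\Gamma\frac{dz}{2\pi i}\,\nu(z)\,\mathcal T(z),\qquad \mathcal T=\operatorname{Tr}\sum_lc_l\big[M^{-1}\ddot M-(M^{-1}\dot M)^2\big]_{z_l}.\tag{B2}
$$

The right-hand side defines the continuation to complex $V$.

### 3. Propagators

Fix $z\in\Gamma$. Set $\lambda=|z|$ and $\kappa=\lambda/\sqrt{1+\lambda}$, so that $\kappa L\gtrsim1$. Define

$$
\mathcal D(\eta,\varphi)=\big(\sqrt{1+\lambda}\,\eta,\ \nabla\eta,\ \kappa\varphi,\ \nabla\varphi\big).
$$

Then $M(z_l)=\mathcal D^\dagger\mathsf m\,\mathcal D$, where $\mathsf m(\mathbf r)$ is a matrix of multiplication operators. If $\mathsf m_0$ is its clean value, then at $U=0$

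$$
|\mathsf m-\mathsf m_0|\lesssim\delta,\qquad|\dot{\mathsf m}|\lesssim|\mathbf s|,\qquad|\ddot{\mathsf m}|\lesssim|h|.
$$

In terms of $P=\mathcal DM^{-1}\mathcal D^\dagger$, the bracket in Eq. (B2) may be replaced by $P\ddot{\mathsf m}-P\dot{\mathsf m}P\dot{\mathsf m}$.

In the clean gas,

$$
M_0^{-1}=\frac1{\varepsilon_p^2-z_l^2}\begin{pmatrix}p^2&z_l\\z_l&p^2+2\end{pmatrix},\qquad|\varepsilon_p^2-z_l^2|\gtrsim(p^2+1+\lambda)(p^2+\kappa^2).
$$

The inequality holds because $z_l^2$ stays at a fixed angle from the positive axis. The only exception is $z_0$ on the arc $|z|=1/L$. There it holds for $p\ge\pi/L$ and for $p=0$, so we split off the constant mode and cut the symbol off smoothly at small $p$.

Every monomial in the numerators of $P_0$ is bounded by the right-hand side of this inequality. So is $p^{|\alpha|}\partial^\alpha\varepsilon_p^2$. Hence $P_0$ satisfies Mikhlin's condition uniformly in $z$.

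For small $\delta$, the series $P=\sum_kP_0[(\mathsf m_0-\mathsf m)P_0]^k$ therefore converges on $L^{4/3}$, $L^2$ and $L^4$. Its sum is analytic in $V$ and bounded uniformly in $z$ and $L$.

### 4. Traces

Up to a constant, the sum over $l$ in Eq. (B2) is $z^7$ times a seventh divided difference. By the resolvent identity, each difference acting on $P$ replaces it with $P(n\mathsf x/\lambda)P$. Here the constant matrix $\mathsf x$ exchanges the components $\sqrt{1+\lambda}\,\eta$ and $\kappa\varphi$ and annihilates the others. The powers of $\lambda$ cancel $|z|^7$.

Each insertion of $\mathsf x$ selects the $\kappa\varphi$ component of an adjacent $P$. On that component we use the identity

$$
\kappa\varphi=\kappa(\kappa^2-\nabla^2)^{-1}\big[\kappa\,(\kappa\varphi)-\nabla\cdot(\nabla\varphi)\big].
$$

Every insertion thus brings a convolution operator $S$, or its adjoint, with symbol $\kappa(\kappa,-i\mathbf p)/(\kappa^2+p^2)$.

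For $d\le3$ and $\kappa L\gtrsim1$, the kernel of $S$ has $L^1$ norm $\lesssim1$ and $L^{4/3}$ norm $\lesssim\kappa^{d/4}$. By Young's inequality, $S$ is bounded on every $L^r$. It also maps $L^2\to L^4$ and $L^4\to L^\infty$ with norms $\lesssim\kappa^{d/4}$.

Consider a chain $Z=X_1SX_2SX_3$, where the $X_i$ are bounded on $L^2$ and $L^4$. Its factor $SX_2SX_3$ maps $L^2\to L^\infty$ with norm $\lesssim\kappa^{d/2}$. For an orthonormal basis $(e_i)$, this means $\sum_i|SX_2SX_3e_i(\mathbf r)|^2\lesssim\kappa^d$ at every point. We apply the Marcinkiewicz–Zygmund theorem to $X_1$, and then the Cauchy–Schwarz inequality. For any function $f$, the Hilbert–Schmidt norm obeys

$$
\|fZ\|_{\rm HS}^2=\int|f|^2\sum_i|Ze_i|^2\lesssim(\kappa L)^d\,\big(\overline{|f|^4}\big)^{1/2}.\tag{B3}
$$

Our chains are also bounded on $L^{4/3}$, so taking adjoints gives the same bound for $Zf$.

Each term with two flow vertices has the form $\operatorname{Tr}(Z_1\dot{\mathsf m}Z_2\dot{\mathsf m})$ and contains seven factors $S$. One chain, say $Z_2$, contains at least four. Split it as $Z'Z''$, with at least two factors $S$ in each part. Equations (B1) and (B3) give

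$$
|\operatorname{Tr}(Z_1\dot{\mathsf m}Z_2\dot{\mathsf m})|\le\|Z_1\|\,\|\dot{\mathsf m}Z'\|_{\rm HS}\,\|Z''\dot{\mathsf m}\|_{\rm HS}\lesssim(\kappa L)^d.
$$

The vertex $\ddot{\mathsf m}$ is linear in the frequency and absorbs at most one difference. Its single chain therefore contains at least six factors $S$, and the same argument applies with $f=|h|^{1/2}$.

Thus $\mathcal T$ is analytic in $V$, and $|\mathcal T(z)|\lesssim(\kappa L)^d\le(|z|L)^d$. Equation (B2) then gives

$$
|\Delta\rho_{\rm n}|\lesssim\oint_\Gamma|dz|\,|\nu(z)|\,|z|^d\lesssim T^{d+1}
$$

for all complex potentials with $V_{\max}\le\delta$. Cauchy's estimate for the function $\alpha\mapsto\Delta\rho_{\rm n}[\alpha V]$ on the disk $|\alpha|\le\delta/V_{\max}$ proves Eq. (9) and the convergence of the series.

## Appendix C: Low-temperature limit

### 1. Derivation of Eq. (18)

At fixed $q$ and $T\to0$, only one of the two modes in Eq. (13) is populated. The two choices contribute equally. The integrand reduces to $\nu(\varepsilon+Up_z)$ times the level shift

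$$
\delta\varepsilon=w_2-\frac{(w+U\dot w)^2}{\varepsilon_q+\omega}-\frac{(y+U\dot y)^2}{\varepsilon_q-\omega}.
$$

Put $e=\varepsilon_q^0$ and $b=c\,\mathbf q\cdot\hat{\mathbf p}$. For $p\to0$, one has $a^2=\varepsilon/2\mu$ and $w_2=2a^2e$, and Eq. (12) gives

$$
w+U\dot w,\ \ y+U\dot y=\frac a{a_q\varepsilon_q}\big[e^2+b\omega\mp\varepsilon_q(b-\omega)\big].
$$

It follows that

$$
\frac{\delta\varepsilon}\varepsilon=\frac1{\mu e}\left[2\mu e-b^2-2b\omega-\frac{4(\mu e-b\omega)^2}{\varepsilon_q^2-\omega^2}\right].
$$

Let $\phi$ be this ratio multiplied by the factor $(1-\omega^2/\varepsilon_q^2)^{-2}$ from Eq. (11). With $x=U/c$ and $C=\hat{\mathbf p}\cdot\hat{\mathbf q}$, we have $b^2=2\mu eC^2$, $b\omega=2\mu e\,x\gamma C$ and $\omega^2/\varepsilon_q^2=tx^2\gamma^2$. Hence

$$
\phi=2(1-t-C^2)+x\gamma C(8t-4)+x^2\gamma^2t\,(4-6t-12C^2)+O(x^3).\tag{C1}
$$

The radial integral gives the phonon energy density $d\,c^2\rho_{\rm L}/(d+1)$, multiplied by $(1+x\hat p_z)^{-d-1}$. Therefore

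$$
\frac K{\rho_{\rm L}}\to-\frac d{d+1}\,\partial_x^2\Big\langle\frac{\phi}{(1+x\hat p_z)^{d+1}}\Big\rangle_{\hat{\mathbf p}}\bigg|_{x=0}.
$$

The required angular averages are

$$
\langle C^2\rangle=\langle\hat p_z^2\rangle=\frac1d,\qquad\langle\hat p_zC\rangle=\frac\gamma d,\qquad\langle\hat p_z^2C^2\rangle=\frac{1+2\gamma^2}{d(d+2)}.
$$

Inserting them yields Eq. (18).

### 2. Comparison with hydrodynamics

Write the ground-state energy density at phase gradient $k$ as $\mathcal E_0+\mathcal Kk^2/2+\mathcal Sk^4/4$, and let primes denote $\partial_{\bar n}$. For an isotropic medium, the result of Ref. [9] is

$$
\frac{\Delta\rho_{\rm n}}{\rho_{\rm L}}=m^2\Big(\frac c{c_s}\Big)^{d+2}\left[\mathcal K'^2-\frac{\frac d2\mathcal K\mathcal K''+(d+2)\mathcal S\mathcal E_0''}{d+1}\right],\qquad c_s^2=\mathcal K\mathcal E_0''.\tag{C2}
$$

By Eq. (11), disorder adds $-\bar n\sum_{\mathbf q}|V_{\mathbf q}|^2\varepsilon_q^0/[\varepsilon_q^2-(kq_z/m)^2]$ to the energy density. Per unit $|\widetilde V_{\mathbf q}|^2$, the resulting changes are

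$$
\begin{aligned}
\delta(m\mathcal K')&=-\frac{4(1-2t)}d,&\qquad m\bar n\mathcal K''&=-\frac{4(6t^2-4t)}d,\\
m^2g\mathcal S&=-\frac{24t}{d(d+2)},&\frac{\delta c_s}c&=2\Big(1-t-\frac1d\Big).
\end{aligned}
$$

Linearizing Eq. (C2) in these quantities gives Eq. (18) with $\gamma^2=1/d$, for every $q\xi$.
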